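\documentclass[onecolumn,aps,prd,nofootinbib,amsmath,amssymb,notitlepage]{revtex4-1}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Charged black holes in Kalb-Ramond gravity: Birefringent Deflection Angle,
Double Shadow, Exact Quasinormal Modes and Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the electrically charged black hole of Kalb-Ramond (KR) gravity with the
electromagnetic and two-form dynamics that follow from its own action. A field
redefinition turns this action into Einstein-Maxwell theory plus a remainder that is
quadratic around the black hole. Light turns out to be birefringent: one polarization
follows the known conical metric, and the other follows exactly the
Reissner-Nordstr\"om (RN) metric. We obtain the exact deflection angles, the delay between
the polarizations, and two shadows whose radii have the ratio $\sqrt{1-\ell}$, where $\ell$
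is the Lorentz-violating parameter. Under a mild assumption on the source spectrum, the
X-ray polarization of the Crab nebula then gives $|\ell|<10^{-19}$, more than five orders
of magnitude below the Shapiro-delay bound. For coupled perturbations of all three fields,
every even-parity RN quasinormal mode is an exact mode of the KR black hole. In the odd
sector we prove that exponentially growing modes exist for either sign of $\ell$ once the
charge-to-mass ratio exceeds a constant times $|\ell|^{1/2}$. The threshold is explicit for
$\ell>0$, and at fixed charge the growth rate diverges as $|\ell|^{-1/4}$.
\end{abstract}

\maketitle

\section{Introduction}

A tensor field with a vacuum expectation value breaks local Lorentz symmetry spontaneously
\cite{KS}. When this field is the Kalb-Ramond (KR) two-form \cite{KR} and it couples to the
Ricci tensor \cite{ABK}, there are exact neutral \cite{Yang} and charged \cite{Duan} black
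holes governed by one Lorentz-violating parameter $\ell$. The charged solution exists only
if the two-form also couples to the Maxwell field, with a strength fixed by $\ell$.

The optics of these solutions has been studied extensively. Pantig, \"Ovg\"un and Rinc\'on
\cite{POR} computed the weak deflection angle and the shadow of the charged black hole. They
obtained $|\ell|\lesssim10^{-9}$ from solar light bending and $|\ell|\lesssim0.2$ from the
Event Horizon Telescope (EHT). Junior et al.\ \cite{Junior} gave the exact neutral deflection
angle. \"Ovg\"un, Pantig and Panotopoulos \cite{OPP} showed that, for minimally coupled
radiation, charged orbits are Reissner-Nordstr\"om (RN) orbits with a rescaled azimuth. The
strongest bound on $\ell$ known to us comes from the Shapiro delay \cite{Yang} and lies
between $10^{-14}$ and $10^{-12}$. These works take light to follow the null geodesics of the
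metric, and so leave out the coupling that supports the charge. Nonminimal photon couplings
are known in other theories to cause birefringence \cite{DH,KM} and double shadows \cite{WW}.

Quasinormal modes (QNMs) have a parallel history. Ref.~\cite{POR} inferred stability from the
approximate frequencies of test scalar and Dirac fields, and Gu, Guo and Liu \cite{Gu}
computed coupled gravitational and electromagnetic frequencies numerically. At zero charge,
Deng et al.\ \cite{Deng} perturbed the metric with the two-form fixed, and Lyu et al.\
\cite{Lyu} reported instabilities of the two-form on a fixed Schwarzschild metric. Closest to
our analysis, Yu et al.\ \cite{Yu} perturbed both fields around the neutral solution and found
an odd-parity ghost for all nonzero $\ell<1/2$. They did not treat charge or even parity for
this solution, and a ghost does not by itself imply a growing linear mode.

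The present study treats the charged solution with the full action. It has four results, which
to our knowledge are new.
\begin{enumerate}
\item Null geodesics of the metric describe only one polarization of light. The other is
deflected exactly as in RN, Eq.~\eqref{alpha}, and casts a second shadow, Eq.~\eqref{shadow}.
\item The delay between the polarizations gives $|\ell|<10^{-19}$, Eq.~\eqref{bound}.
\item The even-parity spectrum contains the exact RN spectrum, Eq.~\eqref{evenQNM}.
\item Above a charge threshold that vanishes with $\ell$, the black hole has exponentially
growing modes, Eqs.~\eqref{threshold} and \eqref{rate}.
\end{enumerate}

Section~\ref{sec:model} reviews the model and derives the identity behind these results.
Sections~\ref{sec:defl}, \ref{sec:shadow} and \ref{sec:qnm} treat deflection, shadows and
perturbations. All derivations are analytic. We use geometric units and signature
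$(-,+,+,+)$.

\section{Brief review of the charged KR black hole and its Einstein frame}\label{sec:model}

The action is
\begin{equation}\label{action}
S=\frac12\int\dd^4x\sqrt{-g}\Big[R-\frac16H_{\mu\nu\rho}H^{\mu\nu\rho}-V
+\xi B^{\rho\mu}B^{\nu}{}_{\mu}R_{\rho\nu}-F_{\mu\nu}F^{\mu\nu}
-2\eta\,(B^{\mu\nu}F_{\mu\nu})^2\Big].
\end{equation}
Here $H=\dd B$, $F=\dd A$, and $V$ is a function of $B_{\mu\nu}B^{\mu\nu}+b_0^2$ with
$V(0)=V'(0)=0$. As in the field equations solved in Ref.~\cite{Duan}, there is no
Ricci-scalar coupling, and we take $\Lambda=0$. Put $\ell=\xi b_0^2/2$ and $k=1-\ell>0$. The
charged solution requires $\eta=\ell/(2b_0^2)$ \cite{Duan}, that is,
\begin{equation}\label{eta}
\eta=\xi/4 ,
\end{equation}
which we assume throughout. It has $-g_{tt}=g^{rr}=1/k-2M/r+Q^2/(k^2r^2)$, with $r$ the areal
radius. In the variables $\tau=t/\sqrt k$, $\rho=\sqrt k\,r$ and $m=k^{3/2}M$, it reads
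\begin{equation}\label{bg}
\dd s^2=-f\dd\tau^2+\frac{\dd\rho^2}{f}+\frac{\rho^2}{k}\dd\Omega^2,\qquad
f=1-\frac{2m}{\rho}+\frac{Q^2}{\rho^2},\qquad
F=\frac{Q}{\rho^2}\,\epsilon,\qquad B=\sigma\epsilon ,
\end{equation}
where $\epsilon=\dd\tau\wedge\dd\rho$ and $\sigma^2=b_0^2/2$. We assume $|Q|<m$, and write
$\rho_+$ for the event horizon and $x=\int\dd\rho/f$ for the tortoise coordinate.

Now let the fields be arbitrary but close to \eqref{bg}. Since $B$ is not null, there is an
orthonormal frame in which
\begin{equation}
B=\sigma\,e^0\wedge e^1+\beta\,e^2\wedge e^3 .
\end{equation}
The plane $\Pi_1$ spanned by $e_a$ ($a=0,1$) and the plane $\Pi_2$ spanned by $e_A$ ($A=2,3$)
are uniquely determined. Off shell, $\ell=\xi\sigma^2$ and $k=1-\ell$ are functions, and the
curvature coupling equals $-\ell R^a{}_a+\xi\beta^2R^A{}_A$. We define the disformal metric
\cite{Bek}
\begin{equation}
\tilde g=g|_{\Pi_1}+k\,g|_{\Pi_2}.
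\end{equation}
The change of variables from $(g,B)$ to $(\tilde g,\Pi_1,\sigma,\beta)$ is algebraic and
invertible. On the background, $\tilde g$ is the RN metric of mass $m$ and charge $Q$.

Let $K_{abA}=g(\nabla_{e_a}e_b,e_A)$ and $K_{ABa}=g(\nabla_{e_A}e_B,e_a)$, with traces $K_A$
and $K_a$, and let $K=K^Ae_A+K^ae_a$. The antisymmetric parts
$T_{abA}=\frac12g([e_a,e_b],e_A)$ and $T_{ABa}=\frac12g([e_A,e_B],e_a)$ are the twists of the
two planes. With $\omega^{ab}$ the connection forms, set
\begin{equation}
T_1^2=T_{abA}T^{abA},\qquad X_1=K_AK^A-K_{(ab)A}K^{(ab)A},\qquad
\Sigma_1=\dd\omega^{ab}(e_a,e_b),
\end{equation}
and define $T_2^2,X_2,\Sigma_2$ by exchanging the planes. The structure equation gives
$R^{ab}{}_{ab}=\Sigma_1-X_1-T_1^2$, and likewise for $\Pi_2$. Walczak's identity \cite{Wal},
which holds in any signature, states that
$R^{aA}{}_{aA}=\operatorname{div}K+X_1+T_1^2+X_2+T_2^2$. Hence
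\begin{equation}\label{ricci}
R^a{}_a=\Sigma_1+X_2+T_2^2+\operatorname{div}K,\qquad
R^A{}_A=\Sigma_2+X_1+T_1^2+\operatorname{div}K .
\end{equation}

The frame of $\tilde g$ is $(e_a,k^{-1/2}e_A)$. The Koszul formula gives
\begin{equation}
\tilde\omega_{ab}=\omega_{ab}-\ell\,T_{abA}e^A,\qquad
\tilde\omega_{AB}=\omega_{AB}+\frac{\ell}{k}T_{ABa}e^a
+\frac12(\delta_{AC}\nabla_B\ln k-\delta_{BC}\nabla_A\ln k)\,e^C ,
\end{equation}
together with $\tilde K_{(ab)A}=k^{-1/2}K_{(ab)A}$ and
$\tilde K_{(AB)a}=K_{(AB)a}-\frac12\delta_{AB}\nabla_a\ln k$. It follows that
\begin{align}
&\tilde T_1^2=kT_1^2,\qquad \tilde T_2^2=\frac{T_2^2}{k^2},\qquad
\tilde X_1=\frac{X_1}{k},\qquad
\tilde X_2=X_2-K^a\nabla_a\ln k+\frac12\nabla_a\ln k\,\nabla^a\ln k,\nonumber\\
&\tilde\Sigma_1=\Sigma_1+2\ell T_1^2,\qquad
k\tilde\Sigma_2=\Sigma_2-\frac{2\ell}{k}T_2^2-K^A\nabla_A\ln k
-\operatorname{div}(e_A\nabla^A\ln k).
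\end{align}
Also $\sqrt{-\tilde g}=k\sqrt{-g}$. Applying Eq.~\eqref{ricci} to both metrics and dropping
divergences, we find
\begin{align}
R-\ell R^a{}_a&\simeq k\Sigma_1+\Sigma_2+X_1+kX_2+T_1^2+kT_2^2-K^a\nabla_ak-K^A\nabla_Ak,
\nonumber\\
k\tilde R&\simeq k\Sigma_1+\Sigma_2+X_1+kX_2+(1-\ell^2)T_1^2+\frac{1-2\ell}{k}T_2^2
-K^a\nabla_ak-\frac{K^A\nabla_Ak}{k}+\frac{\nabla_ak\nabla^ak}{2k}.
\end{align}
By Eq.~\eqref{eta}, the two electromagnetic terms of \eqref{action} are
$-F^2-2\xi(\sigma F_{01}-\beta F_{23})^2$, whereas
$-k\tilde F^2=2kF_{01}^2-2F_{aA}F^{aA}-2F_{23}^2/k$. Here $\tilde F^2$ is contracted with
$\tilde g$. Collecting terms gives the exact identity
\begin{equation}\label{frame}
2S=\int\dd^4x\sqrt{-\tilde g}\,(\tilde R-\tilde F^2)+\int\dd^4x\sqrt{-g}\,\mathcal R ,
\end{equation}
up to boundary terms, where
\begin{align}\label{rem}
\mathcal R={}&\ell^2T_1^2+\frac{\ell^2}{k}T_2^2+\frac{\ell}{k}K^A\nabla_Ak
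-\frac{\nabla_ak\nabla^ak}{2k}-\frac16H^2-V\nonumber\\
&+\xi\beta^2R^A{}_A+2\Big(\frac{\ell}{k}-\xi\beta^2\Big)F_{23}^2
+4\xi\sigma\beta F_{01}F_{23}.
\end{align}
Every term of $\mathcal R$ contains two factors from the list
\begin{equation}\label{list}
T_{abA},\quad T_{ABa},\quad K_A,\quad \nabla k,\quad H,\quad
B_{\mu\nu}B^{\mu\nu}+b_0^2,\quad \beta,\quad F_{23},
\end{equation}
and all of these vanish on \eqref{bg}. This explains why the solution exists: it is the RN
black hole, written in terms of $g$. From here on, $\ell$, $k$ and $\sigma$ denote background
values.

\section{Deflection Angle}\label{sec:defl}

Consider electromagnetic waves with $g$ and $B$ fixed as in \eqref{bg}. This is exact at
linear order when $Q=0$, and Sec.~\ref{sec:qnm} shows that the optical metrics found below
persist in the coupled system when $Q\ne0$. The Lagrangian is
\begin{equation}
2kF_{01}^2-2F_{aA}F^{aA}-2F_{23}^2 .
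\end{equation}
The two parities decouple by symmetry. Odd waves have $F_{01}=0$, and for them this is the
Maxwell Lagrangian of $g$. Even waves have $F_{23}=0$, and for them it is $-k\tilde F^2$.
Thus \emph{odd waves are exactly Maxwell waves of $g$, and even waves are exactly Maxwell
waves of the RN metric $\tilde g$}. For multipole $j$, with $L=j(j+1)$, their potentials are
$kLf/\rho^2$ and $Lf/\rho^2$.

In the ray limit, the odd or ordinary (o) wave has its electric field normal to the orbital
plane. The even or extraordinary (e) wave has it in that plane. Both rays, and also neutral
massive particles, are geodesics of
\begin{equation}
-f\dd\tau^2+\frac{\dd\rho^2}{f}+\frac{\rho^2}{\kappa^2}\dd\varphi^2,\qquad
\kappa=\begin{cases}\sqrt{1-\ell}&\text{o-rays and massive particles,}\\
1&\text{e-rays.}\end{cases}
\end{equation}
In terms of $\varphi/\kappa$ this is the RN equatorial plane, as observed for o-rays in
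Ref.~\cite{OPP}. Let $u=1/\rho$, let $v$ be the asymptotic speed, and let $b$ be the RN impact
parameter. An orbit from a source $u_{\rm S}$ through its turning point $u_0$ to a receiver
$u_{\rm R}$ sweeps the angle $\varphi_{\rm RS}=\kappa\Theta$, where
\begin{equation}
\Theta=\Big(\int_{u_{\rm S}}^{u_0}+\int_{u_{\rm R}}^{u_0}\Big)\frac{\dd u}{\sqrt{P(u)}},
\qquad P(u)=\frac1{b^2}-u^2+(2mu-Q^2u^2)\Big(u^2+\frac{1-v^2}{v^2b^2}\Big).
\end{equation}
The finite-distance deflection angle of the Gauss-Bonnet method is
$\hat\alpha=\Psi_{\rm R}-\Psi_{\rm S}+\varphi_{\rm RS}$ \cite{Ish}. The angles $\Psi$ between
the orbit and the radial direction, taken in the metric the orbit follows, do not depend on
$\kappa$. Therefore
\begin{equation}\label{alpha}
\hat\alpha_{\rm e}=\hat\alpha_{\rm RN},\qquad
\hat\alpha_{\rm o}=\hat\alpha_{\rm RN}-\big(1-\sqrt{1-\ell}\,\big)\Theta ,
\end{equation}
and the second formula also holds for massive particles. Equation~\eqref{alpha} is exact in
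$m$, $Q$ and $\ell$. For distant endpoints, $\Theta=\pi+\hat\alpha_{\rm RN}$, with \cite{PJ}
\begin{equation}
\hat\alpha_{\rm RN}=\frac{2m}{b}\Big(1+\frac1{v^2}\Big)
+\frac{3\pi m^2}{4b^2}\Big(1+\frac4{v^2}\Big)
-\frac{\pi Q^2}{4b^2}\Big(1+\frac2{v^2}\Big)+\mathcal O(b^{-3}).
\end{equation}
The offset $-\pi\ell/2$ of Ref.~\cite{POR} thus belongs to one polarization only. For the
other, $\ell$ disappears once the mass is expressed through $m$.

The polarizations also arrive at different times. Fix the source and the receiver. The e-ray
joining them has $\Theta=\varphi_{\rm RS}$, and the o-ray has
$\Theta=\varphi_{\rm RS}/\sqrt k$. Along a family of RN rays between fixed radii, the
Hamilton-Jacobi relation for the travel time is $\dd\tau/\dd\Theta=b$. Hence
\begin{equation}\label{delay}
\Delta\tau=\tau_{\rm o}-\tau_{\rm e}
=\int_{\varphi_{\rm RS}}^{\varphi_{\rm RS}/\sqrt k}b(\Theta)\,\dd\Theta
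=\frac{\ell}{2}\,b\,\varphi_{\rm RS}\,[1+\mathcal O(\ell)] .
\end{equation}
Each mode keeps its polarization along the ray, by reflection symmetry. Refer the Stokes
parameters $\mathsf I,\mathsf U,\mathsf V$ to the orbital plane. Up to
$\mathcal O(\ell)$ changes in amplitude, propagation multiplies $\mathsf U+i\mathsf V$ by
$e^{iE\Delta\tau/\hbar}$, where $E$ is the photon energy. The delay is therefore measured
against the wave period.

As in the earlier Solar System tests \cite{Yang,POR}, we centre the solution on the Sun, whose
charge is negligible. Let $N(E)$ be the normalized count spectrum of a distant source, set to
zero outside the observed band. Let $s(E)=(\mathsf U+i\mathsf V)/\mathsf I$ be its incoming
polarization. One integration by parts gives
\begin{equation}\label{wash}
\Big|\frac{\mathsf U}{\mathsf I}\Big|_{\rm obs}
\le\Big|\int N(E)s(E)\,e^{iE\Delta\tau/\hbar}\,\dd E\Big|
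\le\frac{\hbar\,{\rm Var}(Ns)}{|\Delta\tau|},
\end{equation}
where ${\rm Var}$ is the total variation, including the jumps at the band edges.

The Imaging X-ray Polarimetry Explorer observed the Crab between 21 February and 7 March 2022.
In the 2--8 keV band it found a polarization degree of $(19.0\pm0.19)\%$ at position angle
$145.5^\circ\pm0.29^\circ$ (Table 1 of Ref.~\cite{IXPE}). We need three inputs.
\begin{itemize}
\item The Crab lies at ecliptic longitude $84^\circ$ and latitude $-1.3^\circ$, so on these
dates its solar elongation $\varepsilon$ was between $95^\circ$ and $115^\circ$. With the
Earth-Sun distance $D>0.98$ AU, this gives
$b\,\varphi_{\rm RS}=D(\pi-\varepsilon)\sin\varepsilon>1$ AU.
\item The orbital plane was close to the ecliptic, and met the sky at a position angle
between $85^\circ$ and $90^\circ$. Hence $|\mathsf U/\mathsf I|_{\rm obs}>0.15$.
\item We assume ${\rm Var}(Ns)\le5\ {\rm keV}^{-1}$. This holds if $N$ has a single peak lower
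than $1.5\ {\rm keV}^{-1}$ and the variation of $s$ across the band is at most 1. It is a
generous allowance for a synchrotron continuum.
\end{itemize}
With $\hbar c=1.97\times10^{-10}$ keV\,m, Eq.~\eqref{wash} gives
$c|\Delta\tau|<6.6\times10^{-9}$ m. Equation~\eqref{delay} then gives
$|\ell|<8.9\times10^{-20}$, or
\begin{equation}\label{bound}
|\ell|<10^{-19}.
\end{equation}
The limit scales linearly with the assumed variation, and the statistical errors are negligible
in comparison. Table~\ref{tab} compares it with earlier limits.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|}
\hline
Observation & Allowed range for $\ell$\\ \hline
Shadow of M87* \cite{POR} & $[-0.17,\,0.17]$\\
Solar light deflection \cite{POR} & $[-2.7\times10^{-10},\,1.4\times10^{-9}]$\\
Mercury perihelion \cite{Yang} & $[-3.7\times10^{-12},\,1.9\times10^{-11}]$\\
Shapiro delay \cite{Yang} & $[-6.1\times10^{-13},\,2.8\times10^{-14}]$\\
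Crab polarization, Eq.~\eqref{bound} & $[-10^{-19},\,10^{-19}]$\\ \hline
\end{tabular}
\caption{Limits on $\ell$. The last line uses Eq.~\eqref{eta}. It applies to the theory that
admits the charged solution, and not to the neutral model with $\eta=0$.}
\label{tab}
\end{table}

The idea of bounding Lorentz violation by spectropolarimetry is due to Kosteleck\'y and Mewes
\cite{KM}. Their cosmological limits are much smaller, but they assume coefficients that are
constant over cosmological distances, which the radial field \eqref{bg} is not. The delay
\eqref{delay} accumulates mostly within a few AU of the Sun.

\section{Shadow analysis}\label{sec:shadow}

The radial motion does not involve $\kappa$. Both polarizations therefore have the photon
sphere and critical impact parameter of RN,
\begin{equation}
\rho_{\rm ps}=\frac{3m+\sqrt{9m^2-8Q^2}}{2},\qquad
b_{\rm c}=\frac{\rho_{\rm ps}}{\sqrt{f(\rho_{\rm ps})}} .
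\end{equation}
Their angular momenta differ, since $p_\varphi/\omega=b_{\rm c}/\kappa$ for a critical ray of
frequency $\omega$. A static interferometer measures the transverse wave number
$p_\varphi/r_{\rm obs}$ relative to the local frequency $\omega/\sqrt f$. It therefore assigns
the angular radius $\sin\vartheta=b_{\rm c}\sqrt{f(\rho_{\rm obs})}/(\kappa r_{\rm obs})$.
For $R_{\rm sh}=\lim_{r_{\rm obs}\to\infty}r_{\rm obs}\sin\vartheta$ we obtain
\begin{equation}\label{shadow}
R_{\rm sh}^{\rm o}=\frac{b_{\rm c}}{\sqrt{1-\ell}},\qquad R_{\rm sh}^{\rm e}=b_{\rm c},\qquad
\frac{R_{\rm sh}^{\rm e}}{R_{\rm sh}^{\rm o}}=\sqrt{1-\ell}.
\end{equation}
The first radius is the one approximated in Ref.~\cite{POR}. The ratio is independent of mass,
charge and distance. Since $b_{\rm c}^{-2}=\max_{\rho>\rho_+}f/\rho^2$ increases with $Q^2$ at
fixed $M$ and $\ell$, both shadows shrink with charge. The reversal of this trend suggested in
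Ref.~\cite{POR} does not occur. Under the bound \eqref{bound}, the two edges differ by less
than one part in $10^{19}$, far below the reach of the EHT.

\section{QNMs: Coupled Gravitational, Electromagnetic and KR Perturbations}\label{sec:qnm}

We now perturb $g$, $A$ and $B$ together, with $j\ge2$ and time dependence
$e^{-i\omega\tau}$. We impose the Regge-Wheeler gauge on $\tilde g$. This fixes the
coordinates completely, so no nonzero solution is a coordinate artefact. The equations omitted
by fixing the gauge in the action follow from the others by the Bianchi identity.

\subsection{Even-parity perturbations}

Take any even-parity solution of the linearized Einstein-Maxwell equations on RN
\cite{Zer,Mon}. In this gauge it has $\delta\tilde g_{aA}=0$ and $F_{23}=0$, and the
trace-free angular Einstein equation gives $\delta\tilde g^a{}_a=0$. Keep $\Pi_1$ spanned by
$\partial_\tau$ and $\partial_\rho$, keep $\sigma$ constant, and keep $\beta=0$. Both planes
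are then integrable, so the twists vanish. At first order, $K_A$ and $H$ are proportional to
$\partial_A\delta\tilde g^a{}_a$ and also vanish.

All the quantities \eqref{list} thus vanish at first order. The perturbation lies in the
kernel of the quadratic part of $\mathcal R$, and by Eq.~\eqref{frame} it solves all the
linearized equations of \eqref{action}. Hence \emph{every even-parity gravitational or
electromagnetic QNM of RN is an exact QNM of the charged KR black hole}. With respect to the
original time $t$, the frequencies are
\begin{equation}\label{evenQNM}
\omega^{(t)}=(1-\ell)^{-1/2}\,\omega_{\rm RN}\big((1-\ell)^{3/2}M,\;Q\big),
\end{equation}
for every $j\ge2$ and every overtone. We do not claim that these exhaust the even spectrum.
A related decoupling for the vector (bumblebee) theory was found in Ref.~\cite{Liu}.

\subsection{Odd-parity perturbations}

In this subsection $\nabla$, $\Box$ and products refer to $-f\dd\tau^2+\dd\rho^2/f$. For a
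one-form $n$ put $\star n=\iota_n\epsilon$, so that $(\star n)^2=-n^2$ and
$\dd n=(\nabla\!\cdot\star n)\,\epsilon$. Let $Y$ be a real normalized spherical harmonic, and
let $S$ be the divergence-free one-form on the unit sphere with $\dd S=LY\,{\rm vol}$. Then
$\int|S|^2=L$. Put $\mu^2=L-2$.

The general odd perturbation has
\begin{equation}
\delta\tilde g_{aA}=\rho^2C_aS_A,\qquad \delta A=\Phi S,\qquad
\beta=\frac{\sigma L\psi Y}{r^2},\qquad \delta\sigma=0,
\end{equation}
with $\Pi_2$ spanned by $\partial_A+S_An^a\partial_a$. By orthogonality, $\Pi_1$ is spanned by
$\partial_a-(C_a+n_a/\rho^2)S^A\partial_A$. Define
\begin{equation}
c=\star C,\qquad z=\star n,\qquad p=\rho^4\nabla\!\cdot c,\qquad
q=\rho^4\nabla\!\cdot(z/\rho^2).
\end{equation}
Then $\delta B=\sigma(z\wedge S+\psi\,\dd S)$, and at first order
\begin{equation}
T_{01A}=-\frac{r(p+q)}{2\rho^4}S_A,\qquad T_{23a}=\frac{LY}{2r^2}n_a,\qquad
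F_{23}=\frac{L\Phi Y}{r^2},\qquad H=\sigma\,\dd z\wedge S+\sigma(\dd\psi-z)\wedge\dd S .
\end{equation}
On the background, $R^A{}_A=2(Q^2/\rho^2-\ell)/\rho^2$. We insert these expressions in
Eq.~\eqref{frame}, integrate over the sphere and divide by $L$. The quadratic Lagrangian, with
measure $\dd\tau\,\dd\rho$, is
\begin{align}\label{Lodd}
\mathcal L={}&\frac{p^2}{2\rho^4}+\frac{\mu^2\rho^2}{2}c^2+\frac{4Q\Phi p}{\rho^4}
-2(\nabla\Phi)^2-\frac{2L\Phi^2}{\rho^2}\nonumber\\
&-\frac{\ell^2(p+q)^2}{2k^2\rho^4}-\frac{s_2z^2}{\rho^2}
+\sigma^2(\nabla\!\cdot\star z)^2-\frac{s_1(z-\nabla\psi)^2}{\rho^2}
+\frac{2\ell L\Phi^2}{\rho^2}+\frac{2k\ell L}{\rho^4}\psi\,(J+Q\Phi),
\end{align}
where
\begin{equation}
s_1=k\sigma^2L,\qquad s_2=\frac{\ell^2L}{2},\qquad
J=\Big(\frac{Q^2}{\rho^2}-\ell\Big)\psi+Q\Phi .
\end{equation}
The first line is the standard odd Einstein-Maxwell Lagrangian \cite{Mon}. The second comes
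from Eq.~\eqref{rem}, term by term.

There are two checks. Write $\delta g_{aA}=h_aS_A$, so that $\rho^2C=kh-\ell n$. For
$Q=\Phi=0$, Eq.~\eqref{Lodd} reproduces Eq.~(10) of Ref.~\cite{Yu}, up to normalizations. For
$h=0$ and $Q\neq0$, the $z^2$ term of the curvature coupling is $-\ell^2z^2/\rho^2$, and the
mixing with $\Phi$ is $4\ell Q(z\cdot\nabla\Phi+L\psi\Phi/r^2)/\rho^2$. Both agree with a
direct expansion of \eqref{action} at fixed metric.

Introduce
\begin{equation}\label{defs}
w=-\frac{\ell^2}{k^2}(p+q),\qquad \chi=p+w+4Q\Phi,\qquad
\cD=\rho^4\nabla\!\cdot\rho^{-2}\nabla .
\end{equation}
It suffices to consider solutions with $\dd z=0$. Varying $c$ and $z$ then gives
\begin{equation}\label{recon}
c=\frac{\nabla\chi}{\mu^2\rho^2},\qquad z=\frac{2s_1\nabla\psi-\nabla w}{2(s_1+s_2)} .
\end{equation}
Take the divergences that define $p$ and $q$, and add the equations for $\psi$ and $\Phi$.
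This yields the master system
\begin{equation}\label{master}
\begin{aligned}
\cD\chi&=\mu^2p, &\qquad \cD w&=-\ell^2Lq-4k\ell LJ,\\
\cD\psi&=q-2\xi J, &\qquad \rho^2\Box\Phi&=kL\Phi-\frac{Q}{\rho^2}(p+k\ell L\psi),
\end{aligned}
\end{equation}
in which $p=\chi-w-4Q\Phi$ and $q=-p-k^2w/\ell^2$. Conversely, given a solution of
\eqref{master}, define $c$ and $z$ by \eqref{recon}. Then $\dd z=0$, and \eqref{master} gives
$\rho^4\nabla\!\cdot c=p$ and $\rho^4\nabla\!\cdot(z/\rho^2)=q$. So every solution of
\eqref{master} solves the full linearized theory.

The coefficient of $L$ in \eqref{master} is block triangular in $\psi$, $\Phi$ and $(\chi,w)$.
The last block has trace $2k$ and determinant $k^2$, so the eigenvalues are $0,k,k,k$. At
large $L$ the odd photon therefore follows $g$, as in Sec.~\ref{sec:defl}.

By a \emph{growing mode} we mean a nonzero solution of \eqref{master} with
$\operatorname{Im}\omega>0$ that is square integrable in $x$, up to powers of $\rho$. The
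radial system tends to $X''+\omega^2X=0$ at both ends, where a prime is $\dd/\dd x$. Such a
solution therefore decays exponentially at spatial infinity. At the regular singular point
$\rho_+$, it equals $e^{-i\omega(\tau+x)}$ times an analytic function of $\rho$. By
Eq.~\eqref{recon}, the whole perturbation is smooth on the future horizon.

\subsection{Variational method}

Let $0<\ell<1/2$ and $\omega=i\Gamma$ with $\Gamma>0$. For a real function $X$ write
$DX=(X',\Gamma X)\in\mathbb R^2$. The system \eqref{master} is equivalent to the
Euler-Lagrange equations of
\begin{equation}
\mathcal E_\Gamma=\int\dd x\,\bigg\{\frac{|D\chi|^2}{2\mu^2\rho^2}+\frac{G}{\rho^2}+2|D\Phi|^2
+\frac{f}{\rho^4}\Big[\frac{p^2}{2}-\frac{k^2w^2}{2\ell^2}+2kL\rho^2\Phi^2
-2k\ell L\psi(J+Q\Phi)\Big]\bigg\},
\end{equation}
where
\begin{equation}\label{G}
G=\min_{\zeta\in\mathbb R^2}\big[Dw\cdot\zeta+s_2|\zeta|^2+s_1|\zeta-D\psi|^2\big]
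=s_1|D\psi|^2-\frac{|Dw-2s_1D\psi|^2}{4(s_1+s_2)} .
\end{equation}
We take $\chi/\rho$, $w/\rho$, $\psi/\rho$ and $\Phi$ in the Sobolev space $H^1(\mathbb R)$.
The terms multiplied by $f$ are compact forms on this space, because their coefficients vanish
at both ends.

The form $\mathcal E_\Gamma$ is indefinite, but its negative directions can be removed. The
coefficient of $w^2$ in the square bracket is $-(1-2\ell)/(2\ell^2)<0$, so the part of
$\mathcal E_\Gamma$ quadratic in $w$ is negative and coercive. Hence
$\bar{\mathcal E}_\Gamma(\chi,\psi,\Phi)=\max_w\mathcal E_\Gamma$ is a bounded quadratic form,
continuous in $\Gamma>0$. It equals $\mathcal E_\Gamma|_{w=0}$ plus a nonnegative form. At
$w=0$ we have $G=s_1s_2|D\psi|^2/(s_1+s_2)$. Therefore $\bar{\mathcal E}_\Gamma$ is a coercive
form plus a compact one, and it is itself coercive for large $\Gamma$.

Suppose that $\bar{\mathcal E}_{\Gamma_0}$ takes a negative value. By continuity, its infimum
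on the unit sphere is zero at some $\Gamma>\Gamma_0$. A nonnegative form that is coercive plus
compact, but not coercive, has a null vector. Together with the maximizing $w$, this vector is
a critical point of $\mathcal E_\Gamma$, and so it is a growing mode.

To find a negative value, take $\chi=\Phi=0$ and $\psi$ smooth with compact support. Choosing
$\zeta=D\psi$ in Eq.~\eqref{G} gives $G\le Dw\cdot D\psi+s_2|D\psi|^2$. Moreover,
$\int Dw\cdot D\psi\,\rho^{-2}\dd x=-\int fw\,\cD\psi\,\rho^{-4}\dd x$. Maximizing pointwise
in $w$, we obtain
\begin{equation}\label{trial}
\frac{\bar{\mathcal E}_\Gamma}{s_2}\le
\int\dd x\Big[\frac{|D\psi|^2}{\rho^2}
+\frac{4kf}{\rho^4}\Big(1-\frac{Q^2}{\ell\rho^2}\Big)\psi^2\Big]
+\frac{1}{L(1-2\ell)}\int\dd x\,\frac{f(\cD\psi)^2}{\rho^4}.
\end{equation}
Let $\psi(x)=\psi_0(x/x_1)$, where $\psi_0=1$ near the origin. At $\Gamma=0$, the first
integral tends to
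\begin{equation}
4k\Big(\frac{1}{3\rho_+^3}-\frac{Q^2}{5\ell\rho_+^5}\Big)
\end{equation}
as $x_1\to\infty$. If this is negative, fix $x_1$ large and then $\Gamma_0>0$ small, so that
the first integral in \eqref{trial} is negative. The second integral does not depend on $L$,
so the right side is negative for all large $L$. We have proved that \emph{if}
\begin{equation}\label{threshold}
0<\ell<\frac12\qquad\text{and}\qquad Q^2>\frac53\,\ell\,\rho_+^2 ,
\end{equation}
\emph{then every sufficiently high multipole has a growing mode with purely imaginary
frequency}. This holds for every $b_0$ and every admissible potential $V$. For positive $\ell$
allowed by Eq.~\eqref{bound}, a charge $|Q|>5\times10^{-10}\rho_+$ is enough.

\subsection{Semiclassical method}

We now treat both signs of $\ell$ and each fixed $j\ge2$. Let $0<|\ell|\le1/2$ and
$|\xi|\le\xi_0$, with $\xi_0$ arbitrary but fixed. This covers the limit $\ell\to0$ both at
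fixed $b_0$ and at fixed $\xi$. Set $m=1$ and $Q>0$, and define
\begin{equation}
\lambda=\frac{Q}{\sqrt{|\ell|}},\qquad \varsigma=\operatorname{sgn}\ell,\qquad
w=\sqrt{|\ell|}\,Z_1,\qquad \psi=\frac{\rho Z_2}{\ell Q}.
\end{equation}
The system \eqref{master} becomes
\begin{align}
\cD Z_1&=-4kL\lambda\frac{Z_2}{\rho}+k^2LZ_1+|\ell|^{3/2}Lp
+4\varsigma kL\Big(\frac{\rho Z_2}{\lambda}-\sqrt{|\ell|}\,Q\Phi\Big),\nonumber\\
\cD(\rho Z_2)&=-\varsigma k^2\lambda Z_1-\ell Qp
-2\xi\Big(\frac{Q^2Z_2}{\rho}-\ell\rho Z_2+\ell Q^2\Phi\Big),\\
\cD\chi&=\mu^2p,\qquad \rho^2\Box\Phi=kL\Phi-\frac{Qp}{\rho^2}-\frac{kLZ_2}{\rho},\nonumber
\end{align}
with $p=\chi-4Q\Phi-\sqrt{|\ell|}Z_1$. Since $\cD X=(\rho^2/f)(X''+\omega^2X-2fX'/\rho)$, this
is an eigenvalue problem $\mathsf HZ=\omega^2Z$ for $Z=(Z_1,Z_2,\chi,\Phi)$ in
$L^2(\mathbb R,\mathbb C^4)$, with
\begin{equation}
\mathsf H=-\partial_x^2+\lambda W\,\mathsf M+\mathsf B_1\partial_x+\mathsf B_0,\qquad
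W=\frac{f}{\rho^3},\qquad
\mathsf M=\begin{pmatrix}0&-4kL\\-\varsigma k^2&0\end{pmatrix}\oplus0 .
\end{equation}
The matrices $\mathsf B_0(x)$ and $\mathsf B_1(x)$ vanish at both ends and are bounded
uniformly for $\lambda\ge1$. A constant change of basis, uniformly bounded together with its
inverse, gives $\mathsf M=\nu\,{\rm diag}(-1,1,0,0)$. Here $\nu=2k^{3/2}\sqrt{\varsigma L}$
has argument $0$ or $\pi/2$.

In terms of $u=1/\rho$ we have $\dd W/\dd u=u^2(3-8u+5Q^2u^2)$. So $W$ has a single critical
point outside the horizon, a nondegenerate maximum $W_0=W(x_0)$, uniformly for $0\le Q\le1$.
We use the harmonic approximation at this maximum, allowing a complex potential as in
Ref.~\cite{Dav}. With $x=x_0+\lambda^{-1/4}y$,
\begin{equation}
\mathsf A_\lambda\equiv\lambda^{-1/2}(\mathsf H+\lambda\nu W_0)
=-\partial_y^2+\nu\,\mathsf P_\lambda+\lambda^{-1/4}\mathsf B_1\partial_y
+\lambda^{-1/2}\mathsf B_0,\qquad
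\mathsf P_\lambda=\lambda^{1/2}{\rm diag}(W_0-W,\,W_0+W,\,W_0,\,W_0).
\end{equation}
Consider any sequence of parameters with $\lambda\to\infty$. Pass to a subsequence on which
$\varsigma$ is constant and $k$ and $Q$ converge. The first entry of $\mathsf P_\lambda$ tends
locally uniformly to $ay^2$, where $a=-W''(x_0)/2>0$. It is bounded below by a positive
constant times $\min(y^2,\lambda^{1/2})$. The other entries are at least $W_0\lambda^{1/2}$.

Put $\theta=\frac12\arg\nu$, so that $\cos\theta\ge1/\sqrt2$. For large $\lambda$,
\begin{equation}\label{coercive}
\operatorname{Re}\big[e^{-i\theta}\langle Z,(\mathsf A_\lambda+1)Z\rangle\big]
\ge c_0\big(\|Z\|_{H^1}^2+\langle Z,\mathsf P_\lambda Z\rangle\big),
\end{equation}
with $c_0>0$ independent of $\lambda$. By the Lax-Milgram lemma, $\mathsf A_\lambda+1$ is
invertible.

Let $\phi_\lambda$ converge weakly to $\phi$ in $L^2$, and put
$Z_\lambda=(\mathsf A_\lambda+1)^{-1}\phi_\lambda$. By Eq.~\eqref{coercive}, the $Z_\lambda$
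are bounded in $H^1$, their last three components tend to zero in $L^2$, and their tails at
large $|y|$ are uniformly small. They are therefore precompact in $L^2$. The first component
of any limit lies in the form domain of $-\partial_y^2+\nu ay^2$ and solves
$(-\partial_y^2+\nu ay^2+1)Z=\phi_1$, which determines it uniquely. Weakly convergent data thus
give strongly convergent solutions. Since the limiting resolvent is compact, this implies
\begin{equation}
(\mathsf A_\lambda+1)^{-1}\longrightarrow(-\partial_y^2+\nu ay^2+1)^{-1}\oplus0
\qquad\text{in operator norm.}
\end{equation}

The oscillator has the isolated eigenvalue $\sqrt{\nu a}$, with eigenfunction
$\exp(-\sqrt{\nu a}\,y^2/2)$. Isolated eigenvalues of finite multiplicity persist under norm
convergence \cite{Kato}. Hence $\mathsf H$ has an eigenvalue
$\omega^2=-\lambda\nu W_0+\lambda^{1/2}[\sqrt{\nu a}+o(1)]$. For large $\lambda$ it lies off
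the half-line $[0,\infty)$, so it has a square root with $\operatorname{Im}\omega>0$. The
sequence was arbitrary, so the estimate is uniform in the parameters.

Restoring $m$, we have proved that \emph{for each $j\ge2$ there is a constant $C(j,\xi_0)$ such
that a growing mode exists whenever $|Q|>Cm\sqrt{|\ell|}$, for either sign of $\ell$. Its
frequency satisfies}
\begin{equation}\label{rate}
\omega^2=-\frac{2(1-\ell)^{3/2}\sqrt{j(j+1)}\;|Q|}{\sqrt{\ell}}\,
\Big(\max_{\rho>\rho_+}\frac{f}{\rho^3}\Big)\Big[1+\mathcal O(\lambda^{-1/2})\Big],
\qquad \lambda=\frac{|Q|}{m\sqrt{|\ell|}} .
\end{equation}
For $\ell<0$ the square root is imaginary, and the mode oscillates as it grows. For $j=2$,
$|Q|\ll m$ and small $\ell>0$, the maximum is $27/(2048m^3)$, and the leading term gives
$m\operatorname{Im}\omega\simeq0.25\,(|Q|/m)^{1/2}\ell^{-1/4}$.

The origin of the instability can be read from Eq.~\eqref{Lodd}. The terms that propagate the
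mode $\delta B=\sigma\,\dd(\psi S)$ are of order $\ell^2$, whereas the electric field gives it
a potential of order $\ell Q^2$. Weakening the Lorentz violation therefore makes the growth
faster. The test fields of Ref.~\cite{POR} do not involve $\delta B$, so their damping does not
conflict with this result.

\section{Conclusion}

We have rewritten the theory of the charged KR black hole as Einstein-Maxwell theory plus a
quadratic remainder. The coupling that supports the charge makes one polarization of light
propagate exactly as in RN, while the other sees the conical metric. The deflection angle and
the shadow therefore split in two. The accompanying delay gives $|\ell|<10^{-19}$, ten orders
of magnitude below the deflection bound of Ref.~\cite{POR} and more than five below the
Shapiro-delay bound. This limit assumes the relation $\eta=\xi/4$, the radial background around
the Sun used in the earlier tests, and a smooth source spectrum.

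The same identity embeds the even-parity RN spectrum in that of the KR black hole, and it leads
to a four-field system with growing odd modes. For any fixed nonzero subextremal charge and
bounded $\xi$, the black hole is linearly unstable for all sufficiently small $\ell\neq0$, with
a growth rate that diverges as $|\ell|^{-1/4}$. Thus the solution approaches RN as $\ell\to0$,
but its dynamics does not.

Our conditions for instability are sufficient, and we have not shown them to be necessary. We
have not decided whether growing modes exist for $Q^2\lesssim|\ell|m^2$, and the constant $C$
for $\ell<0$ is not explicit. The nonlinear outcome of the instability also remains open.

\begin{thebibliography}{99}
\bibitem{KS} V.~A. Kosteleck\'y and S. Samuel, Phys. Rev. D \textbf{39}, 683 (1989).
\bibitem{KR} M. Kalb and P. Ramond, Phys. Rev. D \textbf{9}, 2273 (1974).
\bibitem{ABK} B. Altschul, Q.~G. Bailey and V.~A. Kosteleck\'y, Phys. Rev. D \textbf{81},
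065028 (2010).
\bibitem{Yang} K. Yang, Y.-Z. Chen, Z.-Q. Duan and J.-Y. Zhao, Phys. Rev. D \textbf{108},
124004 (2023).
\bibitem{Duan} Z.-Q. Duan, J.-Y. Zhao and K. Yang, arXiv:2310.13555.
\bibitem{POR} R.~C. Pantig, A. \"Ovg\"un and \'A. Rinc\'on, arXiv:2505.17947.
\bibitem{Junior} E.~L.~B. Junior et al., Phys. Rev. D \textbf{110}, 024077 (2024).
\bibitem{OPP} A. \"Ovg\"un, R.~C. Pantig and G. Panotopoulos, arXiv:2608.18315.
\bibitem{DH} I.~T. Drummond and S.~J. Hathrell, Phys. Rev. D \textbf{22}, 343 (1980).
\bibitem{KM} V.~A. Kosteleck\'y and M. Mewes, Phys. Rev. Lett. \textbf{87}, 251304 (2001).
\bibitem{WW} M.-Y. Wan and C. Wu, arXiv:2607.10658.
\bibitem{Gu} Y.-T. Gu, W.-D. Guo and Y.-X. Liu, arXiv:2509.23732.
\bibitem{Deng} W. Deng, W. Liu, K. Xiao and J. Jing, Eur. Phys. J. C \textbf{86}, 232 (2026).
\bibitem{Lyu} H.-D. Lyu, Z. Xiao, Z.-X. Yu and S. Li, arXiv:2609.39936.
\bibitem{Yu} Z.-X. Yu, X.-Y. Guo, Y. Zhang, M. Huhe, H.-D. Lyu and S. Li, arXiv:2612.43300.
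\bibitem{Bek} J.~D. Bekenstein, Phys. Rev. D \textbf{48}, 3641 (1993).
\bibitem{Wal} P.~G. Walczak, Colloq. Math. \textbf{58}, 243 (1990).
\bibitem{Ish} A. Ishihara, Y. Suzuki, T. Ono, T. Kitamura and H. Asada, Phys. Rev. D
\textbf{94}, 084015 (2016).
\bibitem{PJ} X. Pang and J. Jia, Class. Quantum Grav. \textbf{36}, 065012 (2019).
\bibitem{IXPE} N. Bucciantini et al., arXiv:2207.05573.
\bibitem{Zer} F.~J. Zerilli, Phys. Rev. D \textbf{9}, 860 (1974).
\bibitem{Mon} V. Moncrief, Phys. Rev. D \textbf{9}, 2707 (1974); \textbf{10}, 1057 (1974).
\bibitem{Liu} H.-F. Liu, W. Liu, Y.-X. Liu, Q. Su and D.-f. Zeng, arXiv:2605.02820.
\bibitem{Dav} E.~B. Davies, Proc. R. Soc. Lond. A \textbf{455}, 585 (1999).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer,
1976), Ch.~IV, \S3.5.
\end{thebibliography}

\end{document}
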